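\documentclass[12pt,a4paper,oneside]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\providecommand{\N}{\mathbb{N}}
\providecommand{\Z}{\mathbb{Z}}
\providecommand{\Q}{\mathbb{Q}}
\providecommand{\R}{\mathbb{R}}
\providecommand{\cR}{\mathcal{R}}
\providecommand{\cA}{\mathcal{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Decidability of the ordered group of real numbers with the subgroups $\Z$ and $e\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that the first-order theory of $(\R,<,+,\Z,e\Z)$ is decidable.
More generally, for every irrational $\alpha$ we describe the definable sets of $(\R,<,+,\Z,\alpha\Z)$,
and we give a necessary and sufficient condition for decidability in terms of the continued fraction of $\alpha$.
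\end{abstract}

\section{Introduction}

For an irrational number $\alpha$ consider the structure
\[
\cR_\alpha=(\R,<,+,\Z,\alpha\Z)\,.
\]
Hieronymi \cite{hieronymi} proved that its first-order theory is decidable if $\alpha$ is quadratic,
and undecidable if the continued fraction of $\alpha$ is not computable.
The remaining numbers, among them $e$, were left open there.
We will determine exactly which information about $\alpha$ the theory contains.
For $e$ this information can be read from Euler's continued fraction, and decidability follows.

The idea is to expand real numbers in Ostrowski's numeration system and to treat each digit, however large,
as a single integer variable.
Different positions interact only through bounded carries.
Hence a sentence can see a large partial quotient only through its residue to a fixed modulus.

We have $\cR_\alpha=\cR_{-\alpha}$, and for $\alpha>0$ the map $x\mapsto x/\alpha$ takes $\cR_\alpha$ to $\cR_{1/\alpha}$
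with the two predicates exchanged. So we may suppose that
\[
0<\alpha<1\,,\qquad \alpha=[0;a_1,a_2,\ldots]\,.
\]
We write $\N=\{0,1,2,\ldots\}$, and \emph{definable} always means definable without parameters.
For $m\in\Z_{\ge1}$ put
\[
\rho_m(a)=(\min\{a,m\},\ a \bmod m)\,,\qquad \Sigma_m=\rho_m(\Z_{\ge1})\,,
\]
and form the infinite word
\[
w_m(\alpha)=\rho_m(a_1)\rho_m(a_2)\rho_m(a_3)\cdots
\]
over the finite alphabet $\Sigma_m$.

\begin{theorem}\label{MAIN}
From a first-order sentence $\sigma$ one can compute an integer $m$ and a B\"uchi automaton $\cA$ over $\Sigma_m$ such that
\begin{equation}\label{equivalence}
\cR_\alpha\models\sigma\quad\Longleftrightarrow\quad \cA\text{ accepts }w_m(\alpha)
\end{equation}
for all irrational $\alpha\in(0,1)$.
Conversely, from $m$ and $\cA$ one can compute a sentence $\sigma$ satisfying \eqref{equivalence} for all such $\alpha$.

In particular, the theory of $\cR_\alpha$ is decidable if and only if one can decide, given $m$ and $\cA$,
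whether $\cA$ accepts $w_m(\alpha)$.
\end{theorem}

This is the zero-dimensional case of a description of all definable sets.
Let $p_k/q_k$ be the convergents of $\alpha$, and put
\[
\beta_k=q_k\alpha-p_k\,,\qquad \theta_k=|\beta_k|\,.
\]
For $C\in\Z_{\ge1}$, a \emph{code of size $C$} is a pair $(b,c)$ of sequences in $\Z^\N$ such that $b$ has finite support and
$|b_k|,|c_k|\le Ca_{k+1}$ for all $k$. Its \emph{value} is
\[
[b,c]=\alpha\sum_{k\ge0}b_kq_k+\sum_{k\ge0}c_k\theta_k\,.
\]
By a \emph{Presburger formula} we mean a first-order formula of $(\Z,<,+)$.
Take Presburger formulas $\varphi_1,\ldots,\varphi_h$ in $d+1$ variables and a B\"uchi automaton over $\{0,1\}^h$.
To a tuple $(u^1,\ldots,u^d)\in(\Z^\N)^d$ attach the word whose letter number $k$ lists the truth values of
\[
\varphi_i(u^1_k,\ldots,u^d_k,a_{k+1})\,,\qquad i=1,\ldots,h\,.
\]
We call the set of tuples whose word is accepted \emph{$\alpha$-regular}.
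The formulas together with the automaton are a \emph{description} of this set.

\begin{theorem}\label{SETS}
Let $\alpha\in(0,1)$ be irrational and $d\ge0$. A set $X\subseteq\R^d$ is definable in $\cR_\alpha$ if and only if
the $d$-tuples of codes of size $1$ whose tuple of values lies in $X$ form an $\alpha$-regular subset of $(\Z^\N)^{2d}$.
A defining formula and a description can be computed from each other by algorithms that do not depend on $\alpha$.
\end{theorem}

A \emph{Hurwitz number} is a number of the form
\[
[c_0;c_1,\ldots,c_h,\overline{f_1(n),\ldots,f_l(n)}\,]_{n\ge0}\,,
\]
where the polynomials $f_i\in\Q[x]$ take positive integer values on $\N$.
For such numbers all the words $w_m$ are eventually periodic.

\begin{corollary}\label{HURWITZ}
The theory of $\cR_\alpha$ is decidable for every positive Hurwitz number $\alpha$.
This applies to $e^{2/t}$, $\tan(1/t)$ and $\tanh(1/t)$ for all $t\in\Z_{\ge1}$, and to $[0;1,4,9,16,\ldots]$.
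\end{corollary}

The criterion also covers continued fractions with no pattern at all.

\begin{corollary}\label{RICH}
Let $\alpha>0$ be a computable irrational number whose continued fraction contains every finite block of positive integers.
Then the theory of $\cR_\alpha$ is decidable.
\end{corollary}

Almost all real numbers have this block property. It is expected of $e^3$, $\pi$ and $2^{1/3}$, but it has not been proved for them,
so for these three numbers our result is only conditional.
For $e$ the conclusion is unconditional.

\begin{corollary}\label{EULER}
The theory of $(\R,<,+,\Z,e\Z)$ is decidable.
So is the theory of $(\N,+)$ expanded by the set $\{\lfloor ne\rfloor : n\in\N\}$,
and so is the theory of $(\N,+)$ expanded by the Sturmian sequence $n\mapsto\lfloor (n+1)e\rfloor-\lfloor ne\rfloor$.
\end{corollary}

\section{Comparison with earlier results}

Hieronymi \cite{hieronymi} treats a quadratic $\alpha$ by defining a copy of $\cR_\alpha$ in the monadic second-order structure of $(\N,<)$.
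In other words, $\cR_\alpha$ is then $\omega$-automatic.
The proof uses the automaton for Ostrowski addition of Hieronymi and Terry \cite{terry},
who also characterize by automata the sets definable in the corresponding expansion of $(\N,+)$, again for quadratic $\alpha$.
It is further shown in \cite{hieronymi} that every $\cR_\alpha$ with irrational $\alpha$ defines a copy of the monadic structure.
Lemmas \ref{subsets} and \ref{digits} below are versions of that construction, proved here in the form we need.

The structure $\cR_e$ is not $\omega$-automatic, so the quadratic argument cannot be carried over.
Indeed, suppose that $\cR_\alpha$ is $\omega$-automatic. Then so is the set $\alpha\N$ with its order and the definable relation
$\{(\alpha q_k,\alpha q_{k+1})\}$. Being countable, this structure has an automatic presentation by finite words \cite{krb}.
If an automatic relation relates each word $x$ to only finitely many words $y$,
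then by pumping the length of $y$ exceeds that of $x$ by at most a constant.
Hence the $q_k+1$ elements up to $\alpha q_k$ are represented by words of length $O(k)$, and $\log q_k=O(k)$.
This is false for $\alpha=1/e$.

The closest later work is that of Hieronymi, Ma, Oei, Schaeffer, Schulz and Shallit \cite{sturmian}.
They prove that the set of sentences true in all the structures $\cR_\alpha$ simultaneously is decidable.
Their automata read the partial quotients in binary, which reduces the theory of a single $\cR_\alpha$
to the monadic theory of the word formed by these binary expansions.
For $e$ itself one could try to combine this with the work of B\'ar\'any \cite{barany} on words of Champernowne type.
We have not seen this carried out.

In general the binary word contains too much information.
Let $f$ be a computable enumeration of an undecidable set of positive integers,
and let $a_k$ be the least positive multiple of $k!$ whose leading binary digits are $10^{f(k)}1$.
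The monadic theory of the binary word is then undecidable.
But $w_m(\alpha)$ is computable and constant from its $m$th letter on, so $\cR_\alpha$ has a decidable theory by Theorem \ref{MAIN}.

Two ingredients of our proof come from elsewhere.
Baranwal, Schaeffer and Shallit \cite{adder} showed that Ostrowski addition of natural numbers needs only carries bounded independently of $\alpha$.
Lemma \ref{carries} extends this to our codes.
Lemma \ref{projection} is an instance of the theorem of Feferman and Vaught \cite{fv}.
Its use for automata over infinite alphabets is due to B\`es \cite{bes}.

Finally, a third subgroup cannot be added.
Hieronymi and Tychonievich \cite{ht} proved that $(\R,<,+,\Z,\alpha\Z,\gamma\Z)$ defines multiplication
whenever $1,\alpha,\gamma$ are linearly independent over $\Q$.
Thus $\cR_e$ and $\cR_{e^2}$ have decidable theories, while $(\R,<,+,\Z,e\Z,e^2\Z)$ does not.

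\section{Some facts about continued fractions and automata}

The facts on continued fractions can be found in \cite{perron} and \cite{rs}.
We start from $p_{-1}=1$, $q_{-1}=0$, $p_0=0$, $q_0=1$, so that $\beta_{-1}=-1$ and $\beta_0=\alpha$.
Each of the sequences $(p_k)$, $(q_k)$ and $(\beta_k)$ satisfies
\begin{equation}\label{rec}
y_{k+1}=a_{k+1}y_k+y_{k-1}\,,\qquad k\ge0\,.
\end{equation}
The numbers $\theta_k=(-1)^k\beta_k$ decrease strictly to zero, and for $k\ge0$ we have
\begin{equation}\label{det}
\theta_{k-1}=a_{k+1}\theta_k+\theta_{k+1}\,,\qquad q_k\theta_{k-1}+q_{k-1}\theta_k=1\,.
\end{equation}
Telescoping gives
\begin{equation}\label{sums}
\sum_{k=0}^{n}a_{k+1}q_k\le q_n+q_{n+1}\,,\qquad \sum_{k>n}a_{k+1}\theta_k=\theta_n+\theta_{n+1}\,,
\end{equation}
the latter also for $n=-1$. By \eqref{det},
\begin{equation}\label{three}
q_n(\theta_n+\theta_{n+1})+\theta_n(q_n+q_{n+1})=1+2q_n\theta_n\le3\,.
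\end{equation}

Let $L=\Z+\alpha\Z$, and define $\nu\colon L\to\Z$ by $\nu(n\alpha-m)=n$.
For every $k\ge0$ the numbers $\beta_k$ and $\beta_{k-1}$ form a basis of $L$.
Call $z\in L$ \emph{minimal} if $\nu(z)\ge1$ and no $z'\in L$ satisfies both $1\le\nu(z')\le\nu(z)$ and $|z'|<|z|$.
By Lagrange's theorem on best approximations, the minimal elements are the $\beta_k$ with $k\ge1$, together with $\beta_0$ when $a_1\ge2$.

From logic we need three classical theorems.

\begin{theorem}[Presburger \cite{presburger}]\label{presburger}
Every Presburger formula is effectively equivalent to a Boolean combination of conditions $\ell\ge0$ and $m\mid\ell$,
where $\ell$ is an affine form with integer coefficients and $m$ is a fixed positive integer.
\end{theorem}

A \emph{monadic formula} is a formula of $(\N,<)$ in which one may quantify over elements and over subsets of $\N$.
We identify $h$-tuples of subsets of $\N$ with infinite words over $\{0,1\}^h$.

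\begin{theorem}[B\"uchi \cite{buchi}]\label{buchi}
Monadic formulas $\Phi(X_1,\ldots,X_h)$ and B\"uchi automata over $\{0,1\}^h$ define the same sets of words,
and each can be computed from the other. The truth of monadic sentences is decidable.
\end{theorem}

\begin{theorem}[McNaughton \cite{mcnaughton}]\label{mcnaughton}
From a B\"uchi automaton one can compute an equivalent deterministic Muller automaton,
that is, a deterministic automaton whose acceptance depends only on the set of states visited infinitely often.
\end{theorem}

By Theorem \ref{buchi} we may replace the automaton in a description by a monadic formula $\Phi$.
It is applied to the \emph{truth sets} $\{k : \varphi_i(u^1_k,\ldots,u^d_k,a_{k+1})\}$.

\section{Proofs}

Let $\alpha\in(0,1)$ be irrational. Every formula and every description constructed below is computable and independent of $\alpha$.
The first three lemmas lead from formulas to descriptions.

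\begin{lemma}\label{codes}
Every real number is the value of a code of size $1$. Moreover,
\begin{enumerate}
\item[(i)] $\R_{\ge0}$ is the set of values of the codes of size $1$ with all $b_k,c_k\ge0$;
\item[(ii)] $\alpha\Z$ is the set of values of the codes of size $1$ with $c=0$;
\item[(iii)] $\Z$ is the set of values of the codes of size $1$ with $c_k=(-1)^{k+1}b_k$ for all $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $q_0=1$ and $q_{k+1}\le(a_{k+1}+1)q_k$, the greedy algorithm writes any $N\in\N$ as a finite sum $\sum b_kq_k$ with $0\le b_k\le a_{k+1}$.
Since $p_1=1$ and $p_{k+1}\le(a_{k+1}+1)p_k$ for $k\ge1$, the same holds with $p_k$ in place of $q_k$.
Since $\theta_{k-1}<(a_{k+1}+1)\theta_k$ and $\theta_k\to0$, it also writes any $y\in[0,1)$ as $\sum c_k\theta_k$ with $0\le c_k\le a_{k+1}$.

Writing $x\ge0$ as $\alpha N+y$ with $0\le y<\alpha$ gives (i).
Negating all digits negates the value, which gives the first claim and (ii).
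A code as in (iii) has the value $\sum b_k(\alpha q_k-\beta_k)=\sum b_kp_k$, and (iii) follows.
\end{proof}

\begin{lemma}\label{carries}
Let $(b,c)$ be a code of size $C$. Then $[b,c]=0$ if and only if there are sequences $r,s\in\{-5C,\ldots,5C\}^\N$
such that $r_0=0$, $s$ has finite support, and
\begin{equation}\label{system}
\begin{aligned}
b_0+c_0&=r_1-s_1-a_1s_0\,,\\
b_k&=s_{k-1}-s_{k+1}-a_{k+1}s_k\,,\qquad k\ge1\,,\\
c_k&=r_{k+1}-r_{k-1}-a_{k+1}r_k\,,\qquad k\ge1\,.
\end{aligned}
\end{equation}
Consequently the codes of size $C$ and value $0$ form an $\alpha$-regular set.
\end{lemma}
\begin{proof}
First ignore the bound $5C$. The equations for $b_k$, $k\ge1$, solved downwards, determine a unique integer sequence $s$ of finite support.
The other equations then determine a unique integer sequence $r$ with $r_0=0$.
By \eqref{rec} and downward induction, for all $n\ge0$,
\begin{align}
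\sum_{k>n}b_kq_k&=s_nq_{n+1}+s_{n+1}q_n\,,\label{id1}\\
\sum_{k>n}b_k\beta_k&=s_n\beta_{n+1}+s_{n+1}\beta_n\,.\label{id2}
\end{align}
Put $N=\sum b_kq_k$. The case $n=0$ of \eqref{id1} gives $N=b_0+a_1s_0+s_1$,
so the first equation in \eqref{system} says that $r_1=N+c_0$.
By \eqref{rec}, \eqref{det} and upward induction, for all $n\ge0$,
\begin{align}
\alpha N+\sum_{k=0}^nc_k\theta_k&=r_{n+1}\theta_n+r_n\theta_{n+1}\,,\label{id3}\\
N+\sum_{k=0}^n(-1)^kc_kq_k&=(-1)^n(r_{n+1}q_n-r_nq_{n+1})\,.\label{id4}
\end{align}
If $r$ is bounded, then letting $n\to\infty$ in \eqref{id3} gives $[b,c]=0$.

Conversely, suppose that $[b,c]=0$. By \eqref{sums} we have $|N|\alpha\le C(1+\alpha)$, and so $|N|\theta_n\le2C$ for $n\ge0$.
Denote the left sides of \eqref{id1}--\eqref{id4} by $U_1,\ldots,U_4$.
Since $U_1=N-\sum_{k\le n}b_kq_k$ and $U_3=-\sum_{k>n}c_k\theta_k$, we get from \eqref{sums} that
\[
|U_1|,|U_4|\le|N|+C(q_n+q_{n+1})\,,\qquad |U_2|,|U_3|\le C(\theta_n+\theta_{n+1})\,.
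\]
By \eqref{det},
\[
(-1)^ns_n=\beta_nU_1-q_nU_2\,,\qquad r_n=q_nU_3-\beta_nU_4\,.
\]
Now \eqref{three} yields $|s_n|,|r_n|\le|N|\theta_n+3C\le5C$.

For the last claim, note that the inequalities $|b_k|,|c_k|\le Ca_{k+1}$ and the equation $b_k=0$ are Presburger conditions,
and that finiteness of a set is a monadic property. So the codes of size $C$ form an $\alpha$-regular set.
Add the finitely many Presburger conditions
\[
b_k=i-ja_{k+1}\,,\qquad c_k=i-ja_{k+1}\,,\qquad b_k+c_k=i-ja_{k+1}
\]
with fixed integers $|i|\le10C$ and $|j|\le5C$.
A monadic formula can quantify over $r$ and $s$ through their finitely many level sets.
It can then require each $k$ to lie in the truth sets that \eqref{system} prescribes
for the values of $r$ and $s$ at $k$ and at its neighbours.
\end{proof}

\begin{lemma}\label{projection}
The $\alpha$-regular sets are closed under Boolean operations, under adding and permuting coordinates, and under projection.
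\end{lemma}
\begin{proof}
Only projection needs an argument. Let a set be described by $\varphi_1,\ldots,\varphi_h$ and $\Phi$.
Passing to Boolean combinations, we may suppose that every integer vector satisfies exactly one $\varphi_i$.
Given $u^1,\ldots,u^{d-1}$, let
\[
X_i=\{k : \exists x\,\varphi_i(u^1_k,\ldots,u^{d-1}_k,x,a_{k+1})\}\,.
\]
The entries of $u^d$ can be chosen independently of each other.
Hence the tuples of truth sets that arise from some $u^d$ are exactly the partitions $(Y_1,\ldots,Y_h)$ of $\N$,
empty parts allowed, with $Y_i\subseteq X_i$ for all $i$.
The existence of such a partition satisfying $\Phi$ is a monadic property of $X_1,\ldots,X_h$,
and these are truth sets of Presburger formulas.
\end{proof}

The next three lemmas lead back from descriptions to formulas.
In $\cR_\alpha$ the numbers $1$ and $\alpha$, the group $L$ and the map $z\mapsto\alpha\nu(z)$ are definable.
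So linear inequalities between values of $\nu$ are definable, and so is the set of minimal elements.
Adjoining $\alpha$ to it, we see that $\{\beta_k : k\in\N\}$ is definable.

We let $\beta_k$ represent the index $k$, and a relation involving $k$ will be called definable if it is so under this convention.
The order of the indices is the order of decreasing absolute value, and the parity of $k$ is given by the sign of $\beta_k$.
In particular $\beta_{k\pm1}$, $\theta_k$ and $\alpha q_k$ are definable functions of $k$.

\begin{lemma}\label{local}
For every Presburger formula $\varphi$ in $d+1$ variables and every $C\in\Z_{\ge1}$ the relation
\[
\{(k,i_1\beta_k,\ldots,i_d\beta_k) : i_1,\ldots,i_d\in\Z,\ \max_j|i_j|\le Ca_{k+1},\ \varphi(i_1,\ldots,i_d,a_{k+1})\}
\]
is definable.
\end{lemma}
\begin{proof}
We claim that the set $\{i\beta_k : i=0,1,\ldots,a_{k+1}\}$ consists exactly of those $z\in L$ for which
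\begin{equation}\label{box}
0\le(-1)^kz<\theta_{k-1}\,,\qquad 0\le\nu(z)\le q_{k+1}-q_{k-1}\,.
\end{equation}
These multiples satisfy \eqref{box} by \eqref{rec} and \eqref{det}.
Conversely, let $z=i\beta_k+j\beta_{k-1}$ satisfy \eqref{box}, so that $0\le i\theta_k-j\theta_{k-1}<\theta_{k-1}$.
If $j\ge1$, then $i>a_{k+1}$ and $\nu(z)>a_{k+1}q_k=q_{k+1}-q_{k-1}$.
If $j\le-1$, then $i<0$ and $\nu(z)<0$.
Hence $j=0$ and $0\le i\le a_{k+1}$, as claimed.
Taking signed sums of $C$ such elements, we find that membership in
\[
M_k(C)=\{i\beta_k : i\in\Z,\ |i|\le Ca_{k+1}\}
\]
is definable for each fixed $C$.

By Theorem \ref{presburger} it remains to treat the conditions $\ell\ge0$ and $m\mid\ell$ for a fixed affine form $\ell=\ell(i_1,\ldots,i_d,a_{k+1})$.
The number $\ell\beta_k$ is a fixed integer combination of $\beta_k$, the $i_j\beta_k$ and $a_{k+1}\beta_k=\beta_{k+1}-\beta_{k-1}$.
Also $|\ell|\le C'a_{k+1}$ with a computable integer $C'$.
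Now $\ell\ge0$ means that $(-1)^k\ell\beta_k\ge0$, and $m\mid\ell$ means that $\ell\beta_k=mz$ for some $z\in M_k(C')$.
\end{proof}

For $k\ge0$ and $x\in\R$ put
\[
O_k=\{z\in L : 0\le\nu(z)<q_k\}\,,\qquad l_k(x)=\max\{z\in O_k : z\le x\}\,.
\]
The sets $O_k$ increase with $k$, each is a finite union of cosets of $\Z$, and $O_0=\Z$.
The function $(k,x)\mapsto l_k(x)$ is definable. Consecutive points $u<v$ of $O_k$ satisfy
\begin{equation}\label{gaps}
\theta_{k-1}\le v-u\le\theta_{k-1}+\theta_k\,.
\end{equation}
To see this, write $v-u=i\beta_k+j\beta_{k-1}$. From $|iq_k+jq_{k-1}|<q_k$ we get $j\ne0$ and $ij\le0$,
so $v-u=|i|\theta_k+|j|\theta_{k-1}\ge\theta_{k-1}$.
On the other hand, with $\eta=(-1)^{k-1}$ the values of $\nu$ at $u+\theta_{k-1}$ and $u+\theta_{k-1}+\theta_k$ are
$\nu(u)+\eta q_{k-1}$ and $\nu(u)+\eta q_{k-1}-\eta q_k$, and one of them lies in $[0,q_k)$.

\begin{lemma}\label{subsets}
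There is a definable relation $E(k,\mathbf{x})$ between indices and points $\mathbf{x}\in\R^4$ such that
every subset of $\N$ equals $\{k : E(k,\mathbf{x})\}$ for some $\mathbf{x}$.
\end{lemma}
\begin{proof}
Call $[u,v)$ a $k$-interval if $u<v$ are consecutive points of $O_k$.
Since $q_k+q_{k+1}\le q_{k+2}$, both $u+\beta_k$ and $u+\beta_{k+1}$ belong to $O_{k+2}$.
By \eqref{gaps} one of them lies in $(u,v)$.
So every $k$-interval is a union of at least two $(k+2)$-intervals.

Let $\varepsilon\in\{0,1\}$ and let $Y\subseteq\varepsilon+2\N$ be infinite.
Choose nested $k$-intervals $[u_k,v_k)$ for $k\in\varepsilon+2\N$ as follows.
If $k\in Y$, let $[u_{k+2},v_{k+2})$ be the leftmost $(k+2)$-interval in $[u_k,v_k)$, and otherwise let it be any other one.
Then $v_{k+2}<v_k$ infinitely often, so $x=\sup u_k$ lies in all these intervals. Therefore
\[
Y=\{k\in\varepsilon+2\N : l_{k+2}(x)=l_k(x)\}\,.
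\]
Every subset of $\varepsilon+2\N$ is the intersection of two infinite subsets of $\varepsilon+2\N$.
So we may let $E(k,\mathbf{x})$ say that $l_{k+2}(x_i)=l_k(x_i)$ for $i=1,2$ when $k$ is even, and for $i=3,4$ when $k$ is odd.
\end{proof}

\begin{lemma}\label{digits}
To every $x\in\R$ one can attach a code $(b(x),c(x))$ of size $6$ and value $x$ in such a way that
$(k,x)\mapsto b_k(x)\beta_k$ and $(k,x)\mapsto c_k(x)\beta_k$ are definable.
\end{lemma}
\begin{proof}
For $x\in\R$ and $k\ge0$ write
\[
z_k=l_{k+1}(x)-l_k(x)=i_k\beta_k+j_k\beta_{k-1}\,,\qquad i_k,j_k\in\Z\,.
\]
We have $|\nu(z_k)|<q_{k+1}$, and $0\le z_k<\theta_{k-1}+\theta_k$ by \eqref{gaps}. Using \eqref{det} we obtain
\[
|j_k|=|\nu(z_k)\beta_k-q_kz_k|<q_{k+1}\theta_k+q_k\theta_{k-1}+q_k\theta_k\le3\,,
\]
and then $|i_k|q_k\le q_{k+1}+2q_{k-1}\le4a_{k+1}q_k$.
Also $j_0=0$, because $z_0=i_0\alpha-j_0$ with $0\le i_0<a_1$, and both $z_0$ and $i_0\alpha$ lie in $[0,1)$.
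Put $d_k(x)=i_k+j_{k+1}$. Since $l_k(x)\to x$, summing the $z_k$ gives
\begin{equation}\label{expansion}
x=\lfloor x\rfloor+\sum_{k\ge0}d_k(x)\beta_k\,,\qquad |d_k(x)|\le6a_{k+1}\,,
\end{equation}
the rearrangement being justified by \eqref{sums}.
The integer $j_k$ is the only $j\in\{-2,\ldots,2\}$ with $z_k-j\beta_{k-1}\in M_k(4)$. Hence
\[
d_k(x)\beta_k=z_k-j_k\beta_{k-1}+j_{k+1}\beta_k
\]
is a definable function of $(k,x)$.

Now let $x\ge0$, and write $x=\alpha N+y$ with $N\in\N$ and $0\le y<\alpha$.
Both $\alpha N$ and $y$ are definable functions of $x$.
For large $k$ we have $l_k(\alpha N)=\alpha N$, so only finitely many $d_k(\alpha N)$ are non-zero.
Applying $\nu$ to \eqref{expansion} gives $N=\sum d_k(\alpha N)q_k$.
Also $\lfloor y\rfloor=0$. Thus we can take
\[
b_k(x)=d_k(\alpha N)\,,\qquad c_k(x)=(-1)^kd_k(y)\,.
\]
For $x<0$ we negate the code of $-x$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{SETS}}]
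For $X\subseteq\R^d$ let $X^{(C)}$ be the set of $d$-tuples of codes of size $C$ whose tuple of values lies in $X$.
The value of a code is additive in its digits, and a signed sum of at most three codes of size $C$ is a code of size $3C$.
So by Lemma \ref{carries} the set $X^{(C)}$ is $\alpha$-regular when $X$ is given by $x=y$ or by $x+y=z$.

The conditions on the digits in Lemma \ref{codes} are $\alpha$-regular, since the parity of $k$ is a monadic property.
A code has its value in $\R_{\ge0}$, $\alpha\Z$ or $\Z$ exactly when it has the same value as some code of size $1$ satisfying the corresponding condition.
By Lemma \ref{projection}, $X^{(1)}$ is $\alpha$-regular for these three sets too.

Every formula is effectively equivalent to one built from these five relations by conjunction, negation and existential quantification.
Since every real number has a code of size $1$, these operations correspond to intersection,
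complementation within the set of tuples of codes of size $1$, and projection.
By Lemma \ref{projection} and induction, $X^{(1)}$ is $\alpha$-regular for every definable $X$.

Conversely, suppose that $X^{(1)}$ is $\alpha$-regular.
A tuple of codes of size $6$ lies in $X^{(6)}$ if and only if it has the same values as some tuple in $X^{(1)}$.
So $X^{(6)}$ is $\alpha$-regular, say with description $\varphi_1,\ldots,\varphi_h,\Phi$.
Using the codes of Lemma \ref{digits}, we have $(x_1,\ldots,x_d)\in X$ if and only if $\Phi$ holds for the sets
\[
\{k : \varphi_i(b_k(x_1),c_k(x_1),\ldots,b_k(x_d),c_k(x_d),a_{k+1})\}\,,\qquad i=1,\ldots,h\,.
\]
By Lemmas \ref{local} and \ref{digits}, membership of $k$ in each of these sets is a definable relation between $k$ and $x_1,\ldots,x_d$.
In $\Phi$ we now let the element variables range over the $\beta_k$, substitute these relations for the free set variables,
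and replace each set quantifier by a quantifier over $\R^4$ according to Lemma \ref{subsets}.
The result is a first-order formula that defines $X$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{MAIN}}]
Apply Theorem \ref{SETS} with $d=0$. From $\sigma$ we get Presburger formulas $\varphi_1(y),\ldots,\varphi_h(y)$
and an automaton that reads their truth values at $y=a_1,a_2,\ldots$ and accepts exactly when $\cR_\alpha\models\sigma$.
By Theorem \ref{presburger} each $\varphi_i$ is a Boolean combination of congruences and of comparisons of $y$ with constants.
Let $m$ be a common multiple of the moduli that exceeds all the constants.
For $y\ge1$ the truth values then depend only on $\rho_m(y)$, and relabelling the transitions gives $\cA$.

Conversely, every fibre of $\rho_m$ is defined by a Presburger formula.
So $m$ and $\cA$ give a description with $d=0$, and Theorem \ref{SETS} turns it into a sentence.
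\end{proof}

In the remaining proofs we replace $\alpha$ by $1/\alpha$ when $\alpha>1$.
This only shifts the sequence of partial quotients by one place.

\begin{proof}[Proof of Corollary~{\rm\ref{HURWITZ}}]
Let $D$ be a common denominator of the coefficients of $f_1,\ldots,f_l$.
Given $m$, each sequence $f_i(n)\bmod m$ has period $Dm$.
Each $f_i$ is either constant or exceeds $m$ from a computable point on.
So we can compute finite words $u$ and $v$ such that $w_m(\alpha)=uvvv\cdots$.
Acceptance of such a word by a given automaton is expressed by a monadic sentence,
and is therefore decidable by Theorem \ref{buchi}. Theorem \ref{MAIN} gives the claim.

That $e^{2/t}$, $\tan(1/t)$ and $\tanh(1/t)$ are Hurwitz numbers is classical \cite{perron}. For example,
\begin{gather*}
e=[2;\overline{1,2n+2,1}\,]_{n\ge0}\,,\qquad \tan1=[1;\overline{2n+1,1}\,]_{n\ge0}\,,\\
e^2=[7;\overline{3n+2,1,1,3n+3,12n+18}\,]_{n\ge0}\,.\qedhere
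\end{gather*}
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{RICH}}]
We use the known argument for words that contain every finite word, as in \cite{berthe}.
The letters of $w_m(\alpha)$ are computable uniformly in $m$.
Every finite word over $\Sigma_m$ occurs in $w_m(\alpha)$ together with all its powers, and hence occurs infinitely often.

Given $\cA$, pass to a deterministic Muller automaton by Theorem \ref{mcnaughton}.
Call a strongly connected component of it terminal if no transition leaves it.
Treating the states one after another, we can build a single word that leads from every state into a terminal component.
So the run on $w_m(\alpha)$ enters a terminal component $S$, which we find by simulation.
In the same way, for each state in $S$ there is a word that passes through this state from every starting state in $S$.
Hence $S$ is exactly the set of states visited infinitely often.
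This decides acceptance, and Theorem \ref{MAIN} applies.
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{EULER}}]
The first claim is the case $t=2$ of Corollary \ref{HURWITZ}.
The floor function is definable in $\cR_e$, and so $\{\lfloor x\rfloor : x\in e\N\}$ is a definable subset of $\N$.
For the last claim identify $(\N,+)$ with $(e\N,+)$.
The Sturmian sequence takes only the values $2$ and $3$, and its value at $x\in e\N$ is $\lfloor x+e\rfloor-\lfloor x\rfloor$, which is definable.
\end{proof}

\end{document}
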